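# A short proof of the polarized Hardy–Stein identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdan, Gutowski and Pietruska-Pałuba proved that, for $p\ge2$ and $f,g\in L^p(\mathbb R^d)$, the pairing $\int fg|g|^{p-2}$ equals an absolutely convergent space-time integral of a Bregman co-divergence along a Lévy semigroup. We give a short, self-contained proof for all $p\ge 2$. The semigroup is never differentiated, and no generator, analyticity theorem, maximal inequality, stochastic calculus or Hessian computation is used. The argument also gives the vector-valued Hardy–Stein identity for $1<p<\infty$, and it does not require symmetry.

## 1. Introduction

### Setting

Let $(p_t)_{t>0}$ be bounded probability densities on $\mathbb R^d$, Borel in $(t,x)$, such that
$$
p_s*p_t=p_{s+t},\qquad \lim_{t\to\infty}\|p_t\|_\infty=0 .
$$
Let $\nu:\mathbb R^d\setminus\{0\}\to[0,\infty)$ be integrable outside every neighbourhood of $0$. We assume that there is a constant $c$ such that, for all $x\ne0$,
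$$
p_t(x)/t\le c\,\nu(x)\quad\text{for all }t>0, \tag{P1}
$$
$$
p_t(x)/t\to\nu(x)\quad\text{as }t\to0^+. \tag{P2}
$$
For a scalar or vector function $F$, put $P_tF(x)=\int F(y)\,p_t(y-x)\,dy$ and $P_0F=F$.

This includes the setting of Bogdan, Gutowski and Pietruska-Pałuba [1]. There, $\nu$ is a positive symmetric Lévy density, (P1) and (P2) are assumed, and the exponent $\psi(\xi)=\int(1-\cos\xi\cdot x)\,\nu(x)\,dx$ satisfies $\psi(\xi)/\log|\xi|\to\infty$ as $|\xi|\to\infty$. The density $p_t$ is the inverse Fourier transform of $e^{-t\psi}$. Hence $\|p_t\|_\infty\le(2\pi)^{-d}\int e^{-t\psi}$, which is finite and tends to $0$ by dominated convergence.

For $\phi\in C^1(\mathbb R^n)$, write
$$
R_\phi(w,z)=\phi(z)-\phi(w)-\nabla\phi(w)\cdot(z-w).
$$
This remainder is linear in $\phi$, and it is nonnegative if $\phi$ is convex.

For $p\ge2$, put $b^{\langle p-1\rangle}=b|b|^{p-2}$, with the convention $0^0=1$. The *Bregman co-divergence* is the remainder of the function $z\mapsto z_1z_2^{\langle p-1\rangle}$ on $\mathbb R^2$:
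$$
\mathcal J_p(w,z)=z_1z_2^{\langle p-1\rangle}-w_1w_2^{\langle p-1\rangle}-w_2^{\langle p-1\rangle}(z_1-w_1)-(p-1)w_1|w_2|^{p-2}(z_2-w_2).
$$
Triple integrals below are over $(t,x,y)\in(0,\infty)\times\mathbb R^d\times\mathbb R^d$.

**Theorem 1 (polarized Hardy–Stein identity).** *Let $2\le p<\infty$, $f,g\in L^p(\mathbb R^d)$ and $\Phi=(f,g)$. Then*
$$
\iiint\big|\mathcal J_p(P_t\Phi(x),P_t\Phi(y))\big|\,\nu(y-x)\,dy\,dx\,dt<\infty \tag{1}
$$
*and*
$$
\int fg^{\langle p-1\rangle}\,dx=\iiint\mathcal J_p(P_t\Phi(x),P_t\Phi(y))\,\nu(y-x)\,dy\,dx\,dt. \tag{2}
$$

### Previous work

The identity for one function, with $\int|f|^p$ on the left, was proved for symmetric pure-jump Lévy semigroups by Bañuelos, Bogdan and Luks [2]. Bañuelos and Kim [3] treated non-symmetric ones by Itô's formula. Gutowski [4] and Gutowski and Kwaśnicki [5] extended the identity to regular Dirichlet forms. Bogdan, Kutek and Pietruska-Pałuba [6] and Klimsiak and Rozkosz [7] obtained Hardy–Stein identities for convex functions of one real variable by stochastic calculus. These results concern nonnegative integrands.

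Theorem 1, for symmetric $\nu$, is the main result of [1, Theorem 4.1]. Its integrand is signed, and (1) is delicate when $2<p<3$. To my knowledge, [1] contains the only earlier proofs. The proof for all $p\ge2$ differentiates the energy in time and uses four ingredients:

1. Chain and product rules for $L^p$-valued curves, based on Taylor remainder estimates [1, Appendices A and B].
2. Analyticity of symmetric Markov semigroups on $L^p$, to pass from the domain of the generator to arbitrary data.
3. Stein's maximal inequality, to let time tend to infinity.
4. A Hessian determinant computation and a gluing argument, to prove that two auxiliary functions are convex [1, Lemmas C.1–C.3].

A shorter proof in [1, Appendix D] avoids the fourth ingredient. It keeps the first three and requires $p\ge3$.

### What is new

The proof below uses none of these four ingredients. It rests on two observations.

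* **A finite-difference sandwich.** The energy lost between times $t$ and $t+h$ is exactly an integral of remainders based at $P_{t+h}F(x)$. It is at most the same integral based at $P_tF(x)$. We integrate over all $t$ first and then let $h\to0$. This treats arbitrary $L^p$ data directly (Proposition 2).
* **A product formula for remainders.** One algebraic identity gives the required positivity without second derivatives (Lemma 3). The range $2<p<3$ then needs no special care.

Several ideas are borrowed. Splitting $z_1z_2^{\langle p-1\rangle}$ into two parts and adding $|z|^p$ to each is from [1]. The fact that the mean minimizes expected Bregman divergence is in Banerjee, Guo and Wang [8]; see also [6]. Passing to the limit by means of (P1) and (P2) follows [9]. Inequality (9) below is known; see [10, Lemma 7.4], and [11, Lemma 2.1] for the same derivation. Everything needed from these sources is proved here.

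## 2. Three facts about convolution

Let $1<p<\infty$ and $F\in L^p(\mathbb R^d;\mathbb R^n)$.

**(a)** By Fubini's theorem, $\int P_tG=\int G$ for $G\in L^1$. Jensen's inequality gives $|P_tF|^p\le P_t|F|^p$, so
$$
\|P_tF\|_p\le\|F\|_p,\qquad \sup_x|P_tF(x)|\le\|p_t\|_\infty^{1/p}\|F\|_p .
$$
By Fubini's theorem again, $P_sP_tF=P_{s+t}F$ at every point.

**(b)** By (P1), $\int_{|y|>\delta}p_h\le ch\int_{|y|>\delta}\nu\to0$ as $h\to0^+$, for every $\delta>0$. Thus $(p_h)$ is an approximate identity, and $P_hF\to F$ in $L^p$. Now apply (a) to $P_{t+h}F-P_tF=P_t(P_hF-F)$. It follows that $t\mapsto P_tF$ is continuous from $[0,\infty)$ to $L^p$, and that
$$
\lim_{h\to0^+}P_{t+h}F(x)=P_tF(x)\qquad(t>0,\ x\in\mathbb R^d).
$$

**(c)** We have $\|P_tF\|_p\to0$ as $t\to\infty$. For $F\in L^1\cap L^p$, this follows from (a), since $\|P_tF\|_p^p\le\|F\|_1\sup|P_tF|^{p-1}$. The general case follows by density and contractivity.

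## 3. The identity for nonnegative remainders

**Proposition 2.** *Let $1<p<\infty$, and let $\phi\in C^1(\mathbb R^n)$ satisfy $\phi(\lambda z)=\lambda^p\phi(z)$ for $\lambda>0$. Let $F\in L^p(\mathbb R^d;\mathbb R^n)$ and $u_t=P_tF$. Suppose that $R_\phi(u_s(x),u_t(y))\ge0$ for all $s,t>0$ and $x,y\in\mathbb R^d$. Then*
$$
\int\phi(F)\,dx=\iiint R_\phi(u_t(x),u_t(y))\,\nu(y-x)\,dy\,dx\,dt, \tag{3}
$$
*and both sides are finite.*

*Proof.* Put $E(t)=\int\phi(u_t)\,dx$ for $t\ge0$. By homogeneity, $\phi(0)=0$ and $|\nabla\phi(z)|\le C|z|^{p-1}$. Hence
$$
|\phi(z)-\phi(w)|\le C(|z|+|w|)^{p-1}|z-w| .
$$
By Hölder's inequality, (b) and (c), the function $E$ is finite and continuous on $[0,\infty)$ and tends to $0$ at infinity. Therefore, for $h>0$,
$$
\int_0^T\big(E(t)-E(t+h)\big)\,dt=\int_0^hE-\int_T^{T+h}E\ \xrightarrow[T\to\infty]{}\ \int_0^hE . \tag{4}
$$

Fix $t,h>0$ and $x\in\mathbb R^d$. The bounded function $u_t$ has mean $m=u_{t+h}(x)$ under the probability measure $p_h(y-x)\,dy$. So, for every $w\in\mathbb R^n$,
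$$
\begin{aligned}
\int R_\phi(w,u_t(y))\,p_h(y-x)\,dy
&=P_h[\phi(u_t)](x)-\phi(w)-\nabla\phi(w)\cdot(m-w)\\
&=\big\{P_h[\phi(u_t)](x)-\phi(u_{t+h}(x))\big\}+R_\phi(w,m).
\end{aligned} \tag{5}
$$
The last term is zero for $w=u_{t+h}(x)$ and nonnegative for $w=u_t(x)$. By (a), the integral in $x$ of the term in braces is $E(t)-E(t+h)$.

Make each of these two choices of $w$ in (5), integrate in $x$ and $t$, and divide by $h$. By (4) and Tonelli's theorem,
$$
\begin{aligned}
\iiint R_\phi(u_{t+h}(x),u_t(y))\,\frac{p_h(y-x)}h\,dy\,dx\,dt
&=\frac1h\int_0^hE(t)\,dt\\
&\le\iiint R_\phi(u_t(x),u_t(y))\,\frac{p_h(y-x)}h\,dy\,dx\,dt .
\end{aligned} \tag{6}
$$

Let $I\in[0,\infty]$ be the right-hand side of (3), and let $h\to0^+$. The middle term of (6) tends to $E(0)$. The integrands of both triple integrals are nonnegative. By (b), (P2) and the continuity of $R_\phi$, both converge to the integrand of $I$ whenever $x\neq y$.

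Fatou's lemma, applied to the first triple integral, gives $I\le E(0)<\infty$. By (P1), the second integrand is at most $c$ times the integrand of $I$, which is now known to be integrable. Dominated convergence therefore gives $E(0)\le I$. ∎

Taking the convex function $\phi(z)=|z|^p$ yields the vector-valued Hardy–Stein identity [1, Theorem 3.1] for all $1<p<\infty$ and all $n$.

## 4. Proof of Theorem 1

**Lemma 3.** *Let $p\ge2$, and let $\beta\in C^1(\mathbb R)$ be convex with $|\beta'(b)|\le p|b|^{p-2}$. Put $\phi(z)=z_1\beta(z_2)+|z|^p$ on $\mathbb R^2$. Then $R_\phi(w,z)\ge0$ whenever $z_1\ge0$.*

*Proof.* The remainder of $z_1\beta(z_2)$ is
$$
z_1\big(\beta(z_2)-\beta(w_2)\big)-w_1\beta'(w_2)(z_2-w_2)
=z_1R_\beta(w_2,z_2)+\beta'(w_2)(z_1-w_1)(z_2-w_2). \tag{7}
$$
The first term on the right is nonnegative. The second satisfies
$$
\big|\beta'(w_2)(z_1-w_1)(z_2-w_2)\big|\le\tfrac p2|w|^{p-2}|z-w|^2. \tag{8}
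$$
The convex function $s\mapsto s^{p/2}$ lies above its tangent at $s=|w|^2$, so
$$
|z|^p-|w|^p\ge\tfrac p2|w|^{p-2}\big(|z|^2-|w|^2\big).
$$
Substituting $|z|^2-|w|^2=2w\cdot(z-w)+|z-w|^2$ gives
$$
R_{|\cdot|^p}(w,z)\ge\tfrac p2|w|^{p-2}|z-w|^2. \tag{9}
$$
Add (7) and (9), and use (8). ∎

*Proof of Theorem 1.* Write $a_\pm=\max(\pm a,0)$. Since $\mathcal J_p(w,z)$ is linear in $(w_1,z_1)$ and $f=f_+-f_-$, it suffices to prove (1) and (2) for $f\ge0$. Then $P_tf\ge0$ everywhere.

Write $b^{\langle p-1\rangle}=\beta_1(b)-\beta_2(b)$, where
$$
(\beta_1(b),\beta_2(b))=
\begin{cases}
\big((b_+)^{p-1},\,(b_-)^{p-1}\big),&p>2,\\
(b,\,0),&p=2.
\end{cases}
$$
Both $\beta_j$ satisfy the hypotheses of Lemma 3. The functions $\phi_j(z)=z_1\beta_j(z_2)+|z|^p$ are $C^1$ and positively homogeneous of degree $p$. By Lemma 3, Proposition 2 applies to $\phi_j$ and $F=\Phi$. For $j=1,2$ it gives
$$
\int\big(f\beta_j(g)+|\Phi|^p\big)\,dx=\iiint R_{\phi_j}(P_t\Phi(x),P_t\Phi(y))\,\nu(y-x)\,dy\,dx\,dt, \tag{10}
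$$
where the integrand on the right is nonnegative and integrable.

Since $\mathcal J_p=R_{\phi_1}-R_{\phi_2}$, this proves (1). Subtracting the two identities (10) proves (2). ∎

## 5. Two by-products

**A quantitative bound.** Let $A(f,g)$ denote the integral in (1). Then
$$
A(f,g)\le\big(2+4\sqrt{ep}\,\big)\,\|f\|_p\|g\|_p^{p-1}. \tag{11}
$$
To see this, first let $f\ge0$. Adding the two identities (10) gives
$$
A(f,g)\le\int f|g|^{p-1}\,dx+2\int(f^2+g^2)^{p/2}\,dx .
$$
We have $A(\lambda f,\mu g)=\lambda\mu^{p-1}A(f,g)$ for $\lambda,\mu\ge0$, so we may normalize $\|f\|_p=p^{-1/2}$ and $\|g\|_p=1$. Hölder's inequality and the triangle inequality in $L^{p/2}$ then give
$$
A(f,g)\le p^{-1/2}+2(1+1/p)^{p/2}\le\big(1+2\sqrt{ep}\,\big)\|f\|_p\|g\|_p^{p-1}.
$$
For signed $f$, the inequality $A(f,g)\le A(f_+,g)+A(f_-,g)$ proves (11). The constant stated in [1, Proposition 4.4] is $1+2^{p/2}$. It is smaller for small $p$, but it grows exponentially, whereas the constant in (11) grows like $\sqrt p$.

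**Non-symmetric semigroups.** The introduction of [1] raises the problem of extending the polarized identity to non-symmetric $\nu$. Symmetry was not used above, so Theorem 1 gives this extension under (P1) and (P2).

For example, take the strictly $\alpha$-stable semigroup on $\mathbb R$ with $\alpha\in(0,2)\setminus\{1\}$ and $\nu(x)=c_\pm|x|^{-1-\alpha}$ for $\pm x>0$, where $c_+,c_->0$. By scaling,
$$
\frac{p_t(x)}{t\,\nu(x)}=\frac{p_1}{\nu}\big(t^{-1/\alpha}x\big).
$$
Conditions (P1) and (P2) follow from the boundedness of $p_1$ and the classical asymptotic $p_1(x)/\nu(x)\to1$ as $|x|\to\infty$ [12, §14].
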